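\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\F}{{\bf F}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\A}{{\bf A}}
\newcommand{\bH}{{\bf H}}
\newcommand{\Frob}{{\rm Frob}}
\newcommand{\Tr}{{\rm Tr}}

\begin{document}

\title{The exact range of the reciprocity law for compatible systems of mod $\ell$ representations of function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:} Let $K$ be a global function field of characteristic $p\geq 5$ and $L$ a number field. We prove that all $n$-dimensional $L$-rational compatible systems of mod $\ell$ representations of $G_K$ are automorphic {\bf if and only if} $n=1$ or $n<[L(\mu_p):L]$. Over every such $K$ we disprove the analogs of Khare's conjectures on motivic origin, lifting, bounded conductor, purity and integrality, using systems ramified at a single place. We also construct a system whose members all decompose, but which is not a sum of compatible systems.

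\section{Introduction}

The mod $\ell$ cohomology of a variety over a global field gives, as $\ell$ varies, a family of Galois representations tied together by their Frobenius polynomials. A reciprocity law is a converse statement: any family tied together in this way should have a geometric or automorphic source.

Over number fields Khare proved such a law for one-dimensional systems in [K1], and for abelian semisimple systems in [K2]. Conjecture 1 of [K1] predicts that integral systems of any dimension are motivic. Conjecture 2 predicts that any system lifts to an $\ell$-adic compatible system, has bounded conductor, is pure if irreducible, and is integral up to a twist. No bound on the depth of ramification is assumed. B\"ockle [B] extended the abelian theorem to all global fields.

This paper is about non-abelian systems over function fields, with coefficients in a number field. Let $X$ be a smooth, projective, geometrically connected curve over $\F_q$, of characteristic $p$ and with function field $K$. Let $S$ be a finite set of places and $U=X-S$. We use geometric Frobenius elements. The {\it geometric} part of a fundamental group is the fundamental group over $\overline{\F}_p$.

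\begin{definition}
An $L$-rational compatible system of dimension $n$ with ramification set $S$ consists of continuous semisimple representations
$$\rho_\lambda:\pi_1(U)\rightarrow GL_n(\F_\lambda),$$
one for each prime $\lambda$ of $L$ outside a finite set containing the primes above $p$, together with monic polynomials $f_r\in L[T]$, one for each place $r\notin S$. Whenever $f_r$ is $\lambda$-integral, its reduction must be the characteristic polynomial of $\rho_\lambda(\Frob_r)$. The system is integral if all the $f_r$ lie in ${\cal O}_L[T]$.
\end{definition}

By a {\it cuspidal family} we mean the family $(P_r)_{r\notin S}$ of Hecke polynomials of a cuspidal automorphic representation of some $GL_m$ over $K$, unramified outside $S$ and with central character of finite order. A system is {\it automorphic} if there are cuspidal families $(P_{i,r})$ and numbers $\alpha_i\in\overline{\Q}^*$ such that, for every $r$, the roots of $f_r$ are the roots of the $P_{i,r}$ multiplied by $\alpha_i^{\deg r}$. It {\it lifts} if almost all its members are the semisimplified reductions of the members of a compatible system of $\overline{L}_\lambda$-representations, unramified outside a fixed finite set.

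The closest earlier result is due to B\"ockle, Gajda and Petersen ([BGP], Section 6.2). They show that a system lifts if all its members become tame over one finite extension of $K$. Cadoret's work on ultraproduct coefficients [C] is also carried out under a tameness condition. Our main result determines what happens with no such hypothesis.

\begin{theorem}\label{main}
Suppose that $p\geq5$ and that $S$ is non-empty. For a number field $L$ and an integer $n\geq1$ the following are equivalent.

(a) Every $L$-rational compatible system of dimension $n$ with ramification set $S$ is automorphic.

(b) Every integral such system lifts.

(c) $n=1$ or $n<[L(\mu_p):L]$.
\end{theorem}

Thus for $L=\Q$ the reciprocity law holds exactly in dimensions $n\leq p-2$. The sufficiency of (c) is short, and rests on the theorems of de Jong, Gaitsgory and Lafforgue, used as in [Dr] and [BGP]. The new part is the construction of non-automorphic systems as soon as (c) fails. They can look very much like motivic ones.

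\begin{theorem}\label{examples}
Suppose that $p\geq5$ and that $S$ is non-empty. Let $E=\Q(\zeta_p+\zeta_p^{-1})$.

1. There is a two-dimensional integral $E$-rational compatible system whose members are geometrically absolutely irreducible and whose conductors tend to infinity. It does not lift. If $p\geq7$, all conjugates of the roots of $f_r$ have absolute value $q^{(\deg r)/2}$.

2. There is a four-dimensional integral $E$-rational compatible system, each member of which is a sum of two representations of dimension two, that is not a sum of two non-zero compatible systems. This remains so if one enlarges $E$ and $S$ and discards finitely many $\lambda$.
\end{theorem}

The second part answers, for function fields, the problem on decomposable systems pointed out in the introduction of [K2]. Purity and integrality fail too, already for metabelian images.

\begin{theorem}\label{impure}
Suppose that $p$ is odd, that $S$ is non-empty and that $\zeta_p\in L$. There is a $p$-dimensional $L$-rational compatible system of absolutely irreducible representations, with metabelian images and trivial determinant, such that some $f_r$ has both $2$ and $1/2$ as roots. Each $\lambda$ occurs in the denominators of only finitely many $f_r$.
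\end{theorem}

The constructions pull back a representation of $\pi_1(\A^1)$ along a function $g_\ell:U\rightarrow\A^1$ that depends on $\ell$. At places of small degree we interpolate values already chosen, much as in [Ka2]. At a place $r$ of large degree, the earlier functions have imposed unrelated Frobenius classes modulo the earlier primes, and we must find one polynomial $f_r$ that accounts for all of them. For Theorems \ref{main} and \ref{examples} this needs a system on $\A^1$, of the least possible dimension, whose mod $\ell$ geometric images are exactly independent. Independence after a finite extension would not do. For Theorem \ref{impure} it needs a Grunwald type statement for covers of $\A^1$ over the given field $\F_q$. The alternation between choosing representations and choosing polynomials recalls [KLR], where the ramification set is allowed to become infinite.

We do not settle the conjectures of [K1] over number fields. The last section records a consequence in characteristic 0 and a remaining question.

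\section{Proof of the reciprocity law}

Here $p$ and $S$ are arbitrary. Write $c(\lambda)=\sum_{s\in S}\deg(s)\,{\rm Sw}_s(\rho_\lambda)$ for the total Swan conductor. Swan conductors are unchanged by reduction modulo $\ell\neq p$. We use the following known results.

\begin{itemize}
\item (Lafforgue [La].) For each embedding $\overline{\Q}\rightarrow\overline{\Q}_\ell$, the cuspidal families are exactly the families of Frobenius polynomials of the irreducible $\overline{\Q}_\ell$-representations of $\pi_1(U)$ with determinant of finite order, and conductors correspond. The roots of these polynomials are units away from $p$, and all their conjugates have absolute value 1.
\item (Harder [H].) Up to twists by characters of $\deg$, there are only finitely many cuspidal families of bounded rank and conductor.
\item (de Jong [dJ], Theorem 3.5, and Gaitsgory [G].) If $\ell\neq p$ and $\ell>\max(2,m)$, every geometrically irreducible representation $\pi_1(U)\rightarrow GL_m(\overline{\F}_\ell)$ lifts to a representation of $\pi_1(U)$ over $\overline{\Z}_\ell$.
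\end{itemize}

\begin{prop}\label{bounded}
For a compatible system the following are equivalent: (i) it is automorphic; (ii) it lifts; (iii) $c(\lambda)$ is bounded; (iv) $c(\lambda)$ is bounded on an infinite set of $\lambda$.
\end{prop}

\noindent{\bf Proof:} If (i) holds, Lafforgue's theorem gives a lift at every $\lambda$ above which the $\alpha_i$ are units. If (ii) holds, the Grothendieck--Ogg--Shafarevich formula expresses $c(\lambda)$ through the degree of the $L$-function of the lift, which does not depend on $\lambda$. This gives (iii), and hence (iv).

Assume (iv), and let $\lambda$ run through the large primes in the given set. Choose embeddings $\overline{\Q}\rightarrow\overline{\Q}_\ell$ inducing these primes. Each irreducible constituent of $\rho_\lambda\otimes\overline{\F}_\ell$ is induced from a geometrically irreducible representation over a constant field extension. It therefore has an irreducible lift, whose conductor is bounded. After passing to an infinite subset, we get fixed cuspidal families $(P_{i,r})$ and elements $a_{i,\lambda}\in\overline{\F}_\ell^*$ such that the eigenvalues of $\rho_\lambda(\Frob_r)$ are the reduced roots of the $P_{i,r}$ multiplied by $a_{i,\lambda}^{\deg r}$.

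A non-principal ultraproduct $\Omega$ of the fields $\overline{\F}_\ell$ contains $\overline{\Q}$. Let $\alpha_i\in\Omega^*$ be the class of $(a_{i,\lambda})$. Each $f_r$ is integral at almost all $\lambda$, so its roots in $\Omega$ are those of the $P_{i,r}$ multiplied by $\alpha_i^{\deg r}$. This forces the $\alpha_i$ to be algebraic and proves (i).

\vspace{3mm}

In particular (a) implies (b) in Theorem \ref{main}. We now show that (c) implies (a).

Let $d=[L(\mu_p):L]$ and suppose that $n<d$. By the Chebotarev theorem there are infinitely many $\lambda$ whose norm $N\lambda$ has order $d$ modulo $p$. For these, $p$ does not divide $|GL_n(\F_\lambda)|$. So $c(\lambda)=0$ and Proposition \ref{bounded} applies.

Suppose that $n=1$ (see also [B]), and write $f_r=T-a_r$. Choose $a$ with $\mu_{p^{a+1}}\not\subset L$. For infinitely many $\lambda$ the character $\rho_\lambda^{p^a}$ has order prime to $p$, so the system $(\rho_\lambda^{p^a})$ is automorphic. Hence $a_r=\beta^{\deg r}\xi_r$ with $\beta\in\overline{\Q}^*$ and $\xi_r\in\mu_M$, where $\beta$ and $M$ do not depend on $r$. Modulo one large prime, at which $\beta$ is a unit and $\mu_M$ injects, the $\xi_r$ are the Frobenius values of a character. So the same is true in $\mu_M$, and the system is automorphic.

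\section{Proof of Theorems \ref{main} and \ref{examples}}

In this section $p\geq5$. We use Chebotarev's theorem in the following form, a consequence of the Weil bound. Let $B$ be a smooth geometrically connected curve over $\F_q$, and fix a finite quotient of $\pi_1(B)$. For all large $D$, the image of any element of degree $D$ is conjugate to the Frobenius $\Frob_{k,y}$ at $\gg q^D$ points $y\in B(k)$, where $k=\F_{q^D}$. Recall also that $\A^1_{\overline{\F}_p}$ has no non-trivial connected tame \'etale cover. In particular the finite quotients of its fundamental group are generated by elements of $p$-power order.

\begin{prop}\label{seed}
Let $e$ be a prime dividing $p-1$, and let $E\subset\Q(\zeta_p)$ be the fixed field of $\mu_e\subset\F_p^*$. There are polynomials $F_{k,y}\in{\cal O}_E[T]$, for $k/\F_p$ finite and $y\in k^*$, and representations $\sigma_\lambda:\pi_1(\A^1_{\F_p})\rightarrow GL_e(\F_\lambda)$, for the primes $\lambda$ of $E$ above all $\ell\geq\ell_0$, with the following properties.

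1. The characteristic polynomial of $\sigma_\lambda(\Frob_{k,y})$ is $F_{k,y}$ mod $\lambda$. If $p\geq7$, all conjugates of the roots of $F_{k,y}$ have absolute value $|k|^{1/2}$.

2. Each $\sigma_\lambda$ is geometrically absolutely irreducible.

3. If $G_\ell$ is the geometric image of $\sigma_\ell=\oplus_{\lambda|\ell}\sigma_\lambda$, then $\pi_1(\A^1_{\overline{\F}_p})$ surjects onto $\prod_{\ell\geq\ell_0}G_\ell$.
\end{prop}

The proof consists of a construction and three lemmas. Fix a non-trivial additive character $\psi$ of $\F_p$, and let $\chi_m$ denote a multiplicative character of order $m$. Let ${\cal G}$ be the rank one sheaf on the open set $V\subset\A^1$ with the trace function shown below.
$$\begin{array}{llllll}
 & \mbox{case} & \mbox{trace function} & V & N & \mbox{slope}\\[1mm]
{\rm (A)} & e=2,\ p\geq7 & \psi(x^3) & \A^1 & 1 & 3/2\\
{\rm (B)} & e=2,\ p=5 & \chi_4(x)\psi(1/x) & {\bf G}_m & 4 & 1/2\\
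{\rm (C)} & e \mbox{ odd} & \chi_2(x^e-1) & \A^1-\mu_e & 2 & 1
\end{array}$$
Let ${\cal F}$ be its Fourier transform, whose stalk at $t$ is $H^1_c(V_{\overline{\F}_p},{\cal G}\otimes{\cal L}_{\psi(tx)})$. The standard theory ([Ka1], Chapter 7) gives the following. On ${\bf G}_m$ the sheaf ${\cal F}$ is lisse of rank $e$ and pure of weight one. Its slopes at $\infty$ are as in the table. In case (A) it is lisse at $0$. In the other cases its inertia invariants at $0$ have codimension one, and the quotient is a tame character of order $N$. So the pullback of ${\cal F}$ by $t=y^N$ extends to a lisse sheaf ${\cal A}$ on $\A^1$, with slopes at most 2.

For $\ell\nmid2p$ the reduction of ${\cal G}$ is still ramified at each point of $\A^1-V$. Its extension by zero is therefore, up to shift, a geometrically simple perverse sheaf. The Fourier transform commutes with reduction and is an equivalence on perverse sheaves with finite coefficients ([KL], Section 2). Hence the reduction of ${\cal F}$ is geometrically absolutely irreducible on ${\bf G}_m$.

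The trace of $\Frob_{k,y}$ on ${\cal A}$ is $-\sum_{x\in V(k)}{\cal G}_k(x)\psi_k(y^Nx)$, where ${\cal G}_k$ is the trace function over $k$. In cases (A) and (C), the substitutions $x\mapsto cx$ with $c\in\mu_e$ show that it lies in $E$. In case (B), the substitution $x\mapsto1/(y^4x)$ shows that it lies in $\Q(\zeta_5)$, and $x\mapsto-x$ shows that complex conjugation multiplies it by $(-1)^{[k:\F_5]}$. In this case we twist ${\cal A}$ by $(\zeta_5-\zeta_5^{-1})^{\deg}$.

In all cases the Frobenius polynomials $F_{k,y}$ now lie in ${\cal O}_E[T]$ and are independent of $\ell$. As finite fields have trivial Brauer group, the reduction of ${\cal A}$ at a prime above $\lambda$ can be realised over $\F_\lambda$. This defines $\sigma_\lambda$ and gives property 1.

\begin{lemma}\label{ratio}
Some ratio of two roots of $F_{\F_p,1}$ is not a root of unity.
\end{lemma}

\noindent{\bf Proof:} We may ignore the twist in case (B). Let $v$ be a valuation of $\overline{\Q}$ with $v(p)=1$. The product $\delta$ of the roots lies in $\Z[\zeta_p]$ and satisfies $\delta\overline{\delta}=p^e$, so $v(\delta)=e/2$. If the lemma were false, every root would have valuation $1/2$. We show that the trace, or some root, has smaller valuation.

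(A) There is an even $j$ with $(p-1)/3\leq j<(p-1)/2$: take $j=2,4$ for $p=7,11$, and note that for $p\geq13$ the interval has length at least 2. In $\F_p$ we have
$$\sum_{x\in\F_p}(x^3+x)^j=-\binom{j}{(p-1-j)/2}\neq0.$$
Let $j_0\leq j$ be the least positive exponent whose power sum is non-zero. Expanding $\sum_x\psi(x^3+x)$ in powers of $\psi(1)-1$ shows that it has valuation $j_0/(p-1)<1/2$.

(B) The trace is $\psi(-2)-\psi(2)$, of valuation $1/4$.

(C) The Euler products for ${\cal G}\otimes{\cal L}_{\psi(x)}$ and ${\cal G}$ are congruent modulo $1-\zeta_p$. The inverse roots of the second are, up to sign, the Jacobi sums $J=J(\chi,\chi_2)$ with $\chi$ of order $e$. Since $J\overline{J}=p$ and $p$ is unramified in $\Q(\zeta_e)$, one of them is a $v$-unit. So $F_{\F_p,1}$ has a unit root.

\begin{lemma}\label{plus}
For $\ell$ large, the elements of order $\ell$ in the geometric image $G$ of $\sigma_\lambda$ generate an absolutely irreducible subgroup. Moreover $G\subset SL_e(\F_\lambda)$.
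\end{lemma}

\noindent{\bf Proof:} Let $H\subset GL_e(\overline{\F}_\ell)$ be the geometric image of the reduction of ${\cal F}$. It is irreducible, and contains $G$ as a normal subgroup of index dividing $N$.

Suppose that $\ell\nmid|H|$. By Jordan's theorem $H$ has an abelian normal subgroup of bounded index. If this subgroup is scalar, the projective image of $H$ has bounded order. If not, then as $e$ is prime its eigenspaces are $e$ lines, permuted by $H$. Since $p>e$, the group $G$ preserves each line, and acts on it by a character of $p$-power order. A character of order $p^a>1$ has Swan conductor at least $p^{a-1}$, while the slopes of ${\cal A}$ are at most 2. Hence $|H|\leq Np^e$.

In both cases a bounded power of $\sigma_\lambda(\Frob_{\F_p,1})$ commutes with $H$ up to scalars, necessarily in $\mu_e$. A bounded power is then scalar by Schur's lemma. By Lemma \ref{ratio} this happens for only finitely many $\lambda$.

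So for large $\ell$ the elements of order $\ell$ generate a non-trivial normal subgroup of $H$, contained in $G$. By Clifford's theorem it acts irreducibly or by a sum of characters, and the latter is impossible in characteristic $\ell$.

Finally, the geometric determinant of ${\cal A}$ has finite order ([D1], 1.3.4), and this order is a power of $p$. By Chebotarev its values are of the form $F_{k,y}(0)/F_{k,y'}(0)$, so they lie in $E$. As $\zeta_p\notin E$, it is trivial.

\begin{lemma}\label{generated}
For $\ell$ large, $G_\ell$ is generated by its elements of order $\ell$.
\end{lemma}

\noindent{\bf Proof:} Let $G^+$ be the subgroup they generate. Regard $\sigma_\ell$ as a representation over $\F_\ell$, of dimension at most $p-1$. Over $\overline{\F}_\ell$ it is a sum of $e$-dimensional blocks, each irreducible under $G^+$ by Lemma \ref{plus}. Let $\bH$ be the connected algebraic group generated by the one-parameter subgroups $t\mapsto\exp(t\log g)$, for $g\in G_\ell$ of order $\ell$. It is normalised by $G_\ell$. It acts irreducibly on each block and is generated by unipotent subgroups, so it is semisimple. By Theorem B of [N], for $\ell$ large, $G^+$ is the subgroup of $\bH(\F_\ell)$ generated by its elements of order $\ell$.

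Let $u\in G_\ell$ have $p$-power order. The simple factors of $\bH_{\overline{\F}_\ell}$ acting non-trivially on a given block have total rank less than $e<p$, so $u$ normalises each of them. As $p\geq5$, it induces no diagram automorphism. Thus conjugation by $u$ is an element of $\bH^{\rm ad}(\F_\ell)$ of $p$-power order.

The cokernel of $\bH^{\rm sc}(\F_\ell)\rightarrow\bH^{\rm ad}(\F_\ell)$ has order dividing that of the centre of $\bH^{\rm sc}$, whose prime factors are at most $\max(e,3)<p$. Also $\bH^{\rm sc}(\F_\ell)$ is generated by unipotent elements. Hence $u=hz$, where $h\in G^+$ and $z$ centralises $\bH$. On each block $z$ is a scalar of determinant 1, so $z^e=1$. The image of $u$ in $G_\ell/G^+$ is therefore trivial. Such elements $u$ generate $G_\ell$, and the lemma follows.

\vspace{3mm}

Property 2 is contained in Lemma \ref{plus}. By Lemma \ref{generated}, every simple quotient of $G_\ell$ has order divisible by $\ell$. For large $\ell$ it is then cyclic of order $\ell$ or of Lie type in characteristic $\ell$, and such groups are non-isomorphic for different $\ell\geq5$ ([S2], Th\'eor\`emes 4 and 5). Goursat's lemma ([S2], Lemme 2) gives property 3. This proves Proposition \ref{seed}.

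\vspace{3mm}

Fix $s\in S$. Call $g\in K$ {\it admissible} if its only pole is at $s$ and the order $m$ of this pole is prime to $p$. By Riemann--Roch there are admissible functions, with $m$ as large as we like, taking prescribed values $g(r)\in k(r)$ at finitely many places of $U$. Such a $g$ is tame above $\infty$, so it factors geometrically through no non-trivial connected \'etale cover of $\A^1$. Hence $g^*\sigma_\lambda$ is geometrically absolutely irreducible. As $\sigma_\lambda$ cannot be tame at $\infty$,
\begin{equation}\label{swan}
{\rm Sw}_s(g^*\sigma_\lambda)=m\,{\rm Sw}_\infty(\sigma_\lambda)\geq m.
\end{equation}

List the primes $\ell\geq\ell_0$ as $\ell_1,\ell_2,\dots$. Property 3 and Chebotarev's theorem give integers $D_1<D_2<\cdots$ with the following property.

\vspace{2mm}

\noindent$(*)$ {\it If $[k:\F_q]\geq D_j$ and $y_1,\dots,y_j\in k$, there is a $y\in k^*$ such that $\sigma_{\ell_i}(\Frob_{k,y})$ is conjugate to $\sigma_{\ell_i}(\Frob_{k,y_i})$ for all $i\leq j$.}

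\vspace{2mm}

\noindent Indeed the $\Frob_{k,y_i}$ all have the same degree, so by property 3 the tuple $(\sigma_{\ell_i}(\Frob_{k,y_i}))_{i\leq j}$ is the image of a single element of that degree.

We now choose points $y_r\in k(r)^*$ and admissible functions $g_j$ by induction. For $\deg r<D_1$ choose $y_r$ arbitrarily. At step $j$ the $y_r$ with $\deg r<D_j$ are known, and we do two things.

\begin{itemize}
\item Choose $g_j$, with a pole of order at least $j$, such that $g_j(r)=y_r$ whenever $\deg r<D_j$.
\item For $D_j\leq\deg r<D_{j+1}$, choose $y_r$ by applying $(*)$ to $g_1(r),\dots,g_j(r)$.
\end{itemize}
Put
$$f_r=F_{k(r),y_r},\qquad \rho_\lambda=g_i^*\sigma_\lambda\quad\mbox{for }\lambda\,|\,\ell_i.$$
The characteristic polynomial of $\rho_\lambda(\Frob_r)$ is $f_r$ mod $\lambda$. If $\deg r<D_i$, this is because $g_i(r)=y_r$. Otherwise $y_r$ was chosen at a step $j\geq i$, and it follows from $(*)$.

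We have obtained an integral $E$-rational system of dimension $e$. By (\ref{swan}) its conductors tend to infinity, so by Proposition \ref{bounded} it does not lift. The case $e=2$ is part 1 of Theorem \ref{examples}.

\vspace{3mm}

\noindent{\bf End of the proof of Theorem \ref{main}:} Suppose that (c) fails, so that $n\geq\max(2,d)$. If $d=1$, take $e=2$ and $L'=L$. If $d>1$, take a prime $e$ dividing $d$, and let $L'\subset L(\mu_p)$ be the fixed field of $\mu_e\subset{\rm Gal}(L(\mu_p)/L)$. In both cases $L'$ contains the field $E$ of Proposition \ref{seed}, and $e[L':L]=\max(2,d)$.

Extend the coefficients of the system just constructed to $L'$. For $\lambda$ a large prime of $L$, regard $\oplus_{\lambda'|\lambda}\rho_{\lambda'}$ as a representation over $\F_\lambda$. These form an integral $L$-rational system of dimension $\max(2,d)$, with polynomials $N_{L'/L}f_r$ and unbounded conductors. Adding trivial representations brings the dimension to $n$. So (b) fails.

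\vspace{3mm}

\noindent{\bf Proof of part 2 of Theorem \ref{examples}:} Take $e=2$ and run two copies of the induction together, with points $y_r,z_r$ and functions $g_j,h_j$. Give $g_1$ and $h_1$ poles of different orders. For a fixed $\lambda_1|\ell_1$, the representations $g_1^*\sigma_{\lambda_1}$ and $h_1^*\sigma_{\lambda_1}$ are then non-isomorphic by (\ref{swan}). So their Frobenius polynomials differ on an infinite set of places, which we split into two infinite sets $R_0$ and $R_1$.

We make one change in the induction. When $j$ is even, $r\in R_1$ and $\deg r<D_j$, we require $(g_j(r),h_j(r))=(z_r,y_r)$ instead of $(y_r,z_r)$. Write $A_r=F_{k(r),y_r}$ and $B_r=F_{k(r),z_r}$. The representations $g_i^*\sigma_\lambda\oplus h_i^*\sigma_\lambda$, for $\lambda|\ell_i$, still form a compatible system, with polynomials $A_rB_r$. Reduction modulo $\lambda_1$ shows that $A_r\neq B_r$ on $R_0\cup R_1$.

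Suppose that this system is a sum of two non-zero systems, and let $(\rho'_\lambda,f'_r)$ be one of them. Each $\rho'_\lambda$ is one of the two absolutely irreducible summands. Take $r_0\in R_0$ and $r_1\in R_1$ outside the enlarged ramification set. Modulo almost every $\lambda$, the polynomial $f'_{r_0}$ is congruent to $A_{r_0}$ or to $B_{r_0}$. So it equals one of them, and after exchanging the two systems we may assume it is $A_{r_0}$. Then $\rho'_\lambda$ is the pullback by $g_i$ for almost all $\lambda$. Letting $i$ run through odd values gives $f'_{r_1}=A_{r_1}$, and through even values gives $f'_{r_1}=B_{r_1}$. This is a contradiction.

\vspace{3mm}

\noindent{\bf Remark:} In part 1, the $f_r$ with $\deg r<D_j$ are also Frobenius polynomials of the $\ell$-adic system $g_j^*{\cal A}$. So no finite set of the $f_r$ reveals that the system is not automorphic.

\section{Proof of Theorem \ref{impure}}

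Now $p$ is odd and $\zeta_p\in L$. For $\lambda\nmid p$, let $M_\lambda$ be the diagonal subgroup of $SL_p(\F_\lambda)$. Let $W_\lambda=M_\lambda\rtimes\Z/p$ be the group obtained by adjoining the cyclic permutation matrices. Elements of $W_\lambda$ outside $M_\lambda$ have characteristic polynomial $T^p-1$. So the eigenvalues of every element of $W_\lambda$ lie in $\F_\lambda^*$ and have product 1.

Call a closed point $x$ of $\A^1_{\F_q}$ {\it split} if it splits in the cover $w^p-w=x^2$, that is, if $\Tr_{k(x)/\F_p}(x^2)=0$.

\begin{prop}\label{grunwald}
Let $P$ be a finite set of split points, let $m_x\in M_\lambda$ for $x\in P$, and let $k_0/\F_q$ be finite. There is a polynomial $\phi\in\F_p[x]$ inducing the identity on $k_0$, and a homomorphism $\tau:\pi_1(\A^1_{\F_q})\rightarrow W_\lambda$ lifting the $\Z/p$-cover $w^p-w=\phi(x)^2$, such that $\tau(\Frob_x)$ is conjugate to $m_x$ for every $x\in P$.
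\end{prop}

\noindent{\bf Proof:} Let ${\cal M}$ be the sheaf on $\A^1$ given by $M_\lambda$ and the cover $w^p-w=x^2$. A class in $H^1(\A^1_{\F_q},\phi^*{\cal M})$ defines a homomorphism to $W_\lambda$ lifting the pulled-back cover. So it is enough to find $\phi$, fixing $k_0$ and the geometric points of $P$, for which the map
\begin{equation}\label{res}
H^1(\A^1_{\F_q},\phi^*{\cal M})\longrightarrow\bigoplus_{x\in P}H^1(k(x),{\cal M})\simeq M_\lambda^P
\end{equation}
is surjective.

On $p$-primary parts this holds for any such $\phi$. That part of $\phi^*{\cal M}$ is a successive extension of constant sheaves $\F_p$. If $j$ is the inclusion of the complement of $P$, then $H^2(\A^1_{\F_q},j_!\F_p)=0$, by the Artin--Schreier sequence for the ideal sheaf of $P$.

As a module for $\Z/p$ we have $M_\lambda\simeq\Z[\zeta_p]/(N\lambda-1)$. So the prime-to-$p$ part of ${\cal M}$ is an Artin--Schreier sheaf ${\cal L}={\cal L}_{\psi(x^2)}$ over a ring $\Lambda=\Z[\zeta_p]/m$ with $p\nmid m$. For each maximal ideal $\mathfrak m$ of $\Lambda$, the sheaf ${\cal L}/\mathfrak m$ has Euler characteristic $-1$ on $\A^1_{\overline{\F}_q}$. Also $H^2$ vanishes on this affine curve. Hence there is a class $\eta\in H^1(\A^1_{\overline{\F}_q},{\cal L})$ with non-zero image in the cohomology of every ${\cal L}/\mathfrak m$. Choose a finite field $F=\F_Q$ that contains $k_0$ and the residue fields of $P$, and over which $\eta$ is defined. Let $Z\subset F$ be the set of geometric points of $P$.

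Let $B$ be the cover of the affine line over $F$, with coordinate $b$, given by
$$u^Q-u=b,\qquad w^p-w=b^2.$$
It is geometrically connected, with group $\Delta=F\times\F_p$. For $z\in Z$ we have $\Tr_{F/\F_p}(z^2)=0$. So ${\cal L}_{\psi((b+z)^2)}$ is trivial on $B$, and corresponds to the character $\chi_z(c,a)=\psi(a+\Tr_{F/\F_p}(2zc))$ of $\Delta$. The pullback of $\eta$ under $b\mapsto b+z$ thus gives a homomorphism $\eta_z:\pi_1(B)\rightarrow\Lambda$.

\vspace{2mm}

\noindent{\bf Claim:} The map $(\eta_z):\pi_1(B_{\overline{\F}_q})\rightarrow\Lambda^Z$ is surjective.

\vspace{2mm}

Its image is a $\Z[1/p][\Delta]$-submodule of $\oplus_z\Lambda(\chi_z)$. The $\chi_z$ have order $p$ and distinct kernels, so idempotents of $\Z[1/p][\Delta]$ separate the summands. The image is therefore a direct sum of ideals of $\Lambda$. Restriction to $B$ is injective on the cohomology of ${\cal L}/\mathfrak m$ and its translates, because $\Delta$ is a $p$-group. By the choice of $\eta$, none of these ideals lies in a maximal ideal. This proves the claim.

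Take $F'/F$ of large degree $\nu\equiv1\pmod p$, and put
$$\phi(x)=x+x^Q+\cdots+x^{Q^{\nu-1}}.$$
This polynomial induces the identity on $F$. Given $z_0\in Z$, the claim and Chebotarev's theorem provide a point of $B(F')$ on whose Frobenius $\eta_{z_0}$ is 1 and the other $\eta_z$ vanish. Its coordinate $b\in F'$ satisfies $\Tr_{F'/F}(b)=0$ and $\Tr_{F'/\F_p}(b^2)=0$. Modulo elements $f^p-f$ of $F'[x]$ we then have
$$(\phi(x)+b)^2-\phi(x)^2=2b\phi(x)+b^2\equiv2\,\Tr_{F'/F}(b)\,x=0.$$
So the pullback of $\eta$ under $x\mapsto\phi(x)+b$ can be regarded as a class in $H^1(\A^1_{F'},\phi^*{\cal L})$. Its restriction to $z_0$ generates $H^1(F',\Lambda)$ over $\Lambda$, and its restrictions to the other points of $Z$ vanish.

Now corestrict this class to $\A^1_{\F_q}$. Corestriction commutes with passage to fibres, and $H^1(F',\Lambda)\rightarrow H^1(k(x),\Lambda)$ is an isomorphism. The resulting class is therefore a generator at the closed point below $z_0$, and zero at the other points of $P$. The prime-to-$p$ part of (\ref{res}) is $\Lambda$-linear and $z_0$ was arbitrary, so it is surjective. This proves the proposition.

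\vspace{3mm}

List the primes of $L$ not above $p$ as $\lambda_1,\lambda_2,\dots$. To each place $r\notin S$ we shall attach a point $x_r\in k(r)$ and a diagonal matrix $\alpha_r\in SL_p(L)$, and $f_r$ will be the characteristic polynomial of $\alpha_r$.

Choose a place $r_0$ such that $k(r_0)$ is generated over $\F_q$ by a non-zero split point $x_{r_0}$. Let $\alpha_{r_0}$ have entries $2^i$, $|i|\leq(p-1)/2$. Choose another place $r_1$ and $x_{r_1}\in k(r_1)$ with $\Tr_{k(r_1)/\F_p}(x_{r_1}^2)\neq0$. Let the entries of $\alpha_{r_1}$ be the $p$th roots of unity. Choose $D_1<D_2<\cdots$, larger than $\deg r_0$ and $\deg r_1$, so that in every degree $D\geq D_j$ there are at least $\prod_{i\leq j}|W_{\lambda_i}|$ split points. For the other places of degree less than $D_1$, put $x_r=0$ and $\alpha_r=1$.

The following condition is preserved throughout. For $r\neq r_1$, either $x_r=0$ and $\alpha_r=1$, or $x_r$ is split, generates $k(r)$, and its closed point determines $\alpha_r$. Step $j$ again has two parts.

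\begin{itemize}
\item Apply Proposition \ref{grunwald} with $\lambda=\lambda_j$, with $k_0=k(r_1)$, and with $P$ the set of the $x_r$ for $r\neq r_1$ and $\deg r<D_j$. Take $m_{x_r}=\alpha_r$ mod $\lambda_j$ if the entries of $\alpha_r$ are $\lambda_j$-units, and $m_{x_r}=1$ otherwise. This gives $\tau_j$. Choose $g_j\in{\cal O}(U)$ with $g_j(r)=x_r$ whenever $\deg r<D_j$, and put $\rho_{\lambda_j}=g_j^*\tau_j$.
\item For each $D$ with $D_j\leq D<D_{j+1}$, sort the places of degree $D$ according to the conjugacy classes of $\rho_{\lambda_i}(\Frob_r)$ in $W_{\lambda_i}$ for $i\leq j$. Give each group of places its own split point of degree $D$. Give it also one matrix $\alpha_r$ whose entries are units at each $\lambda_i$, $i\leq j$, and reduce there to the eigenvalues of $\rho_{\lambda_i}(\Frob_r)$. The Chinese remainder theorem supplies the first $p-1$ entries, and the determinant fixes the last.
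\end{itemize}

If $\deg r\geq D_j$, then $f_r$ is $\lambda_j$-integral and is compatible with $\rho_{\lambda_j}$ by the second part. If $\deg r<D_j$ and the entries of $\alpha_r$ are $\lambda_j$-units, compatibility follows from the first part. For $r=r_1$ we use here that $\phi$ fixes $x_{r_1}$, so that $\rho_{\lambda_j}(\Frob_{r_1})\notin M_{\lambda_j}$. In the remaining case some entry has negative valuation, since $\det\alpha_r=1$. Then $f_r$ is not $\lambda_j$-integral and nothing is required. For each $j$ this concerns finitely many $r$.

For almost all $\lambda$, the image of $\rho_\lambda$ contains a diagonal matrix with distinct entries, coming from $r_0$. It also contains an element that permutes the coordinate lines transitively, coming from $r_1$. So $\rho_\lambda$ is absolutely irreducible. Discarding the other $\lambda$ completes the proof of Theorem \ref{impure}.

\section{Analogs in characteristic 0}

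Our counterexamples use the freedom to make wild ramification at one place arbitrarily deep while the Galois group stays fixed. A number field has only finitely many extensions of given degree unramified outside a given finite set, so the constructions have no counterpart there.

The positive half does have a consequence for curves over a number field $k$. Let ${\cal Y}$ be the complement of a relatively \'etale divisor in a smooth proper curve over ${\cal O}_k[1/N]$ with geometrically connected fibres. Define compatible systems on ${\cal Y}$ as before, with $\rho_\lambda$ a representation of $\pi_1({\cal Y}[1/\ell])$ and with a polynomial $f_x$ for each closed point $x$.

\begin{cor}
Suppose that $\rho_\lambda$ is absolutely irreducible on $\pi_1({\cal Y}_{\overline{k}})$ for infinitely many $\lambda$. Then for every $x$, each ratio of two roots of $f_x$ is a unit away from the residue characteristic of $x$, and all its conjugates have absolute value 1.
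\end{cor}

\noindent{\bf Proof:} Restrict the system to the fibre containing $x$. By Abhyankar's lemma and specialisation of tame covers ([SGA1], Expos\'e XIII), the restrictions are tame and have the same geometric images as on the generic fibre. By Proposition \ref{bounded} their semisimplifications form an automorphic system. By irreducibility it involves only one cuspidal family, and Lafforgue's theorem gives the assertion.

\vspace{3mm}

We have not determined the exact range of the reciprocity law when $p=2$ or $3$. Also, the system of Theorem \ref{impure} is not integral, which leaves the following open.

\vspace{3mm}

\noindent{\bf Question:} Over a global function field, is every {\it integral} compatible system with absolutely irreducible members pure, up to a twist by $\alpha^{\deg}$?

\section{References}

\noindent [B] B\"ockle, G., {\it Algebraic Hecke characters and strictly compatible systems of abelian mod $p$ Galois representations over global fields}, Manuscripta Math. 140 (2013).

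\vspace{2mm}\noindent [BGP] B\"ockle, G., Gajda, W., and Petersen, S., {\it On the semisimplicity of reductions and adelic openness for $E$-rational compatible systems over global function fields}, Trans. Amer. Math. Soc. 372 (2019); arXiv:1901.03654.

\vspace{2mm}\noindent [C] Cadoret, A., {\it Ultraproduct Weil II for curves and $\Z_\ell$-compagnons}, preprint.

\vspace{2mm}\noindent [D1] Deligne, P., {\it La conjecture de Weil II}, Publ. Math. IH\'ES 52 (1980).

\vspace{2mm}\noindent [dJ] de Jong, A. J., {\it A conjecture on arithmetic fundamental groups}, Israel J. Math. 121 (2001).

\vspace{2mm}\noindent [Dr] Drinfeld, V., {\it On the pro-semisimple completion of the fundamental group of a smooth variety over a finite field}, Adv. Math. 327 (2018).

\vspace{2mm}\noindent [G] Gaitsgory, D., {\it On de Jong's conjecture}, Israel J. Math. 157 (2007).

\vspace{2mm}\noindent [H] Harder, G., {\it Chevalley groups over function fields and automorphic forms}, Ann. of Math. 100 (1974).

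\vspace{2mm}\noindent [K1] Khare, C., {\it Compatible systems of mod $p$ Galois representations and Hecke characters}, Math. Res. Lett. 10 (2003).

\vspace{2mm}\noindent [K2] Khare, C., {\it Reciprocity law for compatible systems of abelian mod $p$ Galois representations}, Canad. J. Math. 57 (2005).

\vspace{2mm}\noindent [Ka1] Katz, N., {\it Exponential sums and differential equations}, Ann. of Math. Studies 124, Princeton, 1990.

\vspace{2mm}\noindent [Ka2] Katz, N., {\it Space filling curves over finite fields}, Math. Res. Lett. 6 (1999).

\vspace{2mm}\noindent [KL] Katz, N., and Laumon, G., {\it Transformation de Fourier et majoration de sommes exponentielles}, Publ. Math. IH\'ES 62 (1985).

\vspace{2mm}\noindent [KLR] Khare, C., Larsen, M., and Ramakrishna, R., {\it Constructing semisimple $p$-adic Galois representations with prescribed properties}, Amer. J. Math. 127 (2005).

\vspace{2mm}\noindent [La] Lafforgue, L., {\it Chtoucas de Drinfeld et correspondance de Langlands}, Invent. Math. 147 (2002).

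\vspace{2mm}\noindent [N] Nori, M., {\it On subgroups of $GL_n(\F_p)$}, Invent. Math. 88 (1987).

\vspace{2mm}\noindent [S2] Serre, J-P., {\it Un crit\`ere d'ind\'ependance pour une famille de repr\'esentations $\ell$-adiques}, Comment. Math. Helv. 88 (2013).

\vspace{2mm}\noindent [SGA1] Grothendieck, A., {\it Rev\^etements \'etales et groupe fondamental}, Lecture Notes in Math. 224, Springer, 1971.

\end{document}
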